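\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\curl{\operatorname{curl}}
\def\div{\operatorname{div}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\allowdisplaybreaks
\title{The enclosure method for the Maxwell equations\\ without sign or jump conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The enclosure method is known to give the convex hull of a penetrable electromagnetic inclusion when a coefficient jumps across the interface with a definite sign. We prove two results which go beyond this setting.

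\noindent First, we remove both the sign and the jump. Pairing two complex geometrical optics solutions with a common direction of decay, we obtain the support function in every direction. The permittivity and the permeability may be complex. They need only be scalar and Lipschitz, or piecewise Lipschitz, near one point of contact with the supporting plane. The main tool is a Carleman estimate for fields depending holomorphically on a parameter.

\noindent Second, when one of the two contrasts has a sign, we find the exact order of the classical indicator function. Here both coefficients are bounded measurable matrices and the inclusion has no regularity.
\end{abstract}

\section{Introduction and statement of the results}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer unit normal $\nu$, and let $k>0$. The permittivity and the permeability are matrix functions $\epsilon,\mu\in L^\infty(\Omega;\C^{3\times3})$ with $\Re\epsilon,\Re\mu\geq c_0I$ for some $c_0>0$. Real and imaginary parts of matrices are taken in the Hermitian sense. We put
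\[
\omega:=|\epsilon-I|+|\mu-I|
\]
and define the inclusion $D$ as the essential support of $\omega$. We suppose that $D$ is a nonempty compact subset of $\Omega$ and that $\partial\Omega$ lies in the unbounded component of $\R^3\setminus D$. The forward problem is
\begin{equation}\label{max}
\begin{cases}
\curl E-ik\mu H=0&\text{in }\Omega,\\
\curl H+ik\epsilon E=0&\text{in }\Omega,\\
\nu\wedge E=g&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Solutions of the two differential equations with $\epsilon=\mu=I$ will be called \emph{free}. Throughout, $k$ is an eigenvalue neither of \eqref{max} nor of the corresponding free problem.

\medskip\noindent
\textbf{Impedance Map:}
Let $\Lambda_Dg:=\nu\wedge H|_{\partial\Omega}$, and let $\Lambda_\emptyset$ be the same map for $\epsilon=\mu=I$. For two free solutions $F=(E,H)$ and $F'=(E',H')$ in $\Omega$, the measurements give the number
\begin{equation}\label{form}
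\cB(F,F'):=\frac ik\int_{\partial\Omega}(\Lambda_D-\Lambda_\emptyset)(\nu\wedge E)\cdot\overline{E'}\,dS .
\end{equation}

\noindent
\textbf{CGO solutions:}
For $\rho\in\mathbb S^2$ and $\tau\geq0$, let $\cC_\rho(\tau)$ be the set of free solutions of the form
\[
F=(\eta,\theta)e^{\zeta\cdot x},\qquad \zeta=\tau\rho+i\sqrt{\tau^2+k^2}\,\rho^\perp,\qquad \eta,\theta\in\C^3,\quad|\eta|^2+|\theta|^2=1,
\]
where $\rho^\perp$ is any unit vector orthogonal to $\rho$. These are the normalized complex geometrical optics (CGO) solutions. A family $F_\tau\in\cC_\rho(\tau)$ is \emph{magnetic} if $\eta\to0$ as $\tau\to\infty$, and \emph{electric} if $\theta\to0$. For instance, $\eta$ parallel to $\rho\wedge\rho^\perp$ and $\theta=(ik)^{-1}\zeta\wedge\eta$ give a magnetic family.

\medskip\noindent
\textbf{Indicator Functions:}
For $t\in\R$, the classical indicator function of a family $F_\tau$ is
\[
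I_\rho(\tau,t):=\tau^3e^{-2\tau t}\,\cB(F_\tau,F_\tau).
\]
The function used by Kar and Sini \cite{KS} for penetrable inclusions is $\overline{I_\rho}$ for a particular magnetic family, up to a positive factor bounded above and below. We also use the \emph{polarized} indicator function
\[
\cI_\rho(\tau,t):=e^{-2\tau t}\sup\big\{|\cB(F,F')|:\ F\in\cC_\rho(\tau_1),\ F'\in\cC_\rho(\tau_2),\ \tau_1+\tau_2=2\tau\big\}.
\]

\noindent
\textbf{Support Function:}
The convex hull of $D$ is described by $h_D(\rho):=\max_{x\in D}x\cdot\rho$.

\medskip
The main result is the following.

\begin{theorem}\label{main}
Let $\rho\in\mathbb S^2$. Suppose that there is a point $p\in D$ with $p\cdot\rho=h_D(\rho)$, in a neighborhood of which $\epsilon$ and $\mu$ are scalar and one of the following holds:
\begin{itemize}
\item[(a)] $\epsilon$ and $\mu$ are Lipschitz;
\item[(b)] $D$ is the closed region on one side of a Lipschitz graph, and $\epsilon|_D$, $\mu|_D$ are Lipschitz.
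\end{itemize}
Then $\cI_\rho(\tau,t)\leq Ce^{2\tau(h_D(\rho)-t)}$ and, for every $t\in\R$,
\begin{equation}\label{formula}
\limsup_{\tau\to\infty}\frac1{2\tau}\log\cI_\rho(\tau,t)=h_D(\rho)-t .
\end{equation}
\end{theorem}

Thus $\cI_\rho(\cdot,t)$ decays exponentially if $t>h_D(\rho)$. It is bounded without decaying exponentially if $t=h_D(\rho)$, and it grows exponentially along a sequence if $t<h_D(\rho)$. This gives the convex hull of $D$ for all isotropic Lipschitz media, and for all Lipschitz inclusions filled with such a medium. The contrasts $\epsilon-1$ and $\mu-1$ may be complex, vanish to infinite order at $p$, and change sign in every neighborhood of $p$. Away from $p$ they may be measurable and anisotropic.

If a sign is available, no regularity is needed and the classical indicator function suffices. We say that $\mu$ is \emph{definite} on an open set if, for some $c>0$, one of the four inequalities
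\begin{equation}\label{definite}
\Re\mu-I\geq c\,\omega I,\qquad \Re(\mu^{-1})-I\geq c\,\omega I,\qquad \Im\mu\geq c\,\omega I,\qquad -\Im\mu\geq c\,\omega I
\end{equation}
holds almost everywhere on that set.

\begin{theorem}\label{second}
Let $\rho\in\mathbb S^2$, and let $\mu$ be definite on $\{x\in\Omega:x\cdot\rho>h_D(\rho)-\delta\}$ for some $\delta>0$. Then for every magnetic family there is $C>0$ such that, for all large $\tau$ and all $t$,
\begin{equation}\label{twosided}
C^{-1}|I_\rho(\tau,t)|\leq\tau^3\int_D\omega(x)\,e^{2\tau(x\cdot\rho-t)}dx\leq C|I_\rho(\tau,t)|.
\end{equation}
In particular $\frac1{2\tau}\log|I_\rho(\tau,t)|\to h_D(\rho)-t$. The same holds for electric families if $\epsilon$ is definite instead of $\mu$.
\end{theorem}

The enclosure method is due to Ikehata \cite{Ik99}, who also treated complex conductivities \cite{Ik02} and rough inclusions for the Schr\"odinger equation \cite{Ik22}. Zhou \cite{Zhou} carried it over to impenetrable electromagnetic obstacles. Kar and Sini \cite{KS}, building on \cite{SY}, removed a curvature condition and treated penetrable Lipschitz inclusions. They take $\epsilon\in W^{1,\infty}(\Omega)$, and their proof covers the two cases $1-\mu\geq C$ and $1-\mu\leq-C$ on $D$. Kuan, Lin and Sini \cite{KLS} allowed anisotropic backgrounds. For penetrable inclusions, all these results rest on a jump of definite sign. Sign conditions also underlie the monotonicity method \cite{AG} and the recent Paley--Wiener type theorem of \cite{HZZZ}. For Dirichlet-to-Neumann maps of warped products, exponential smallness without any sign is understood through the one-dimensional local Borg--Marchenko theorem \cite{Simon}, see \cite{DEHKN}. Formula \eqref{formula} can be viewed as a three-dimensional theorem of that type, relative to a homogeneous background.

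The first contribution, Theorem \ref{main}, has no energy inequality to rely on, and we prove it by unique continuation. If \eqref{formula} fails, there is a kernel which solves the perturbed system in one variable and the free system in the other. We continue it towards the diagonal and use it to turn free solutions into perturbed ones. This scheme of a mixed kernel, its continuation from a cross, and the resulting transfer of solutions is taken from the recent work \cite{OA1} on the smooth anisotropic Calder\'on problem; the underlying common basis method is older, see \cite{Ze}. We give a short version for the Maxwell system with Lipschitz coefficients. The decisive step of \cite{OA1} is an estimate on shrinking spheres for smooth metrics. We proceed differently. We transfer one entire family of spherical waves and show, by a Carleman estimate in the point and the complex parameter jointly, that its amplitude does not depend on the parameter (Theorem \ref{liouville}).

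The second contribution, Theorem \ref{second}, contains the penetrable case proved in \cite{KS}. There $\omega$ is bounded below on a Lipschitz set $D$, so the middle term of \eqref{twosided} is bounded below at $t=h_D(\rho)$. Now $\epsilon$ may jump as well, with any sign, and $D$ may be arbitrary. In place of $L^p$ estimates we use a splitting into a coercive and a compact part, as is customary in the factorization method \cite{Kirsch}.

Let us indicate the limits of these results. Isotropy cannot be dropped from Theorem \ref{main}, since the push-forward of the vacuum by a diffeomorphism equal to the identity near $\partial\Omega$ has $\Lambda_D=\Lambda_\emptyset$. Definiteness cannot be dropped from Theorem \ref{second}, even for smooth scalar coefficients, see Remark \ref{zeros}. We do not know whether \eqref{formula} holds with $|I_\rho|$ in place of $\cI_\rho$. Nor do we know whether it holds for merely bounded scalar coefficients, a class in which the static problem is not uniquely solvable \cite{OA2}. Impenetrable obstacles and variable backgrounds are not considered.

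Section 2 treats the definite case and Section 3 the indefinite one. Section 4 contains the Carleman estimate. The three-sphere inequalities and the continuation lemma are proved in the Appendix, Section 5.

\section{Proof of Theorem \ref{second}: the definite case}

Set
\[
\cM(E,H):=(i\curl H,-i\curl E),\qquad V:=\operatorname{diag}(\epsilon-I,\mu-I),
\]
so that the Maxwell system reads $(\cM-k)F=kVF$, and $|V|\leq\omega$. With domain $H_0(\curl;\Omega)\times H(\curl;\Omega)$, the operator $\cM$ is self-adjoint in $L^2(\Omega)^6$. Let $\Pi$ be the orthogonal projection onto its kernel. It acts separately on $E$ and $H$. By the Maxwell compactness property \cite{Weber,Monk}, the part of the domain orthogonal to the kernel, with the graph norm, is compactly embedded in $L^2$. Therefore
\[
\cR:=k(\cM-k)^{-1}=-\Pi+\cT,\qquad \cT\text{ compact}.
\]

\begin{lemma}\label{basic}
The operators $I+\Pi V$ and $I-\cR V$ are invertible on $L^2(\Omega)^6$. For real $\chi\in C^\infty(\R^3)$, the commutator $[\Pi,\chi]$ is compact.
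\end{lemma}

\begin{proof}
The equation $(I+\Pi V)u=g$ means that $u=g+v$, where $v\in\ker\cM$ and $\Pi(I+V)v=-\Pi Vg$. It is uniquely solvable by the Lax--Milgram lemma, as $\Re(I+V)\geq c_0I$. Hence $I-\cR V=I+\Pi V-\cT V$ is Fredholm of index zero. It is injective because $k$ is not an eigenvalue. Finally, $\chi\Pi$ maps $L^2$ boundedly into the domain of $\cM$. So $(I-\Pi)\chi\Pi$ is compact, and so is its adjoint. The commutator is the difference of these two operators.
\end{proof}

To any incident field $F\in L^2(D)^6$, extended by zero, we associate its \emph{reflected solution} $\tilde F:=(I-\cR V)^{-1}\cR VF$ and its source $J:=V(F+\tilde F)$. Both depend linearly and boundedly on $VF$, and
\begin{equation}\label{LS}
\tilde F=\cR J=-\Pi J+\cT J,\qquad(\cM-k)\tilde F=kJ .
\end{equation}
If $F$ is a free solution in $\Omega$, then $F+\tilde F$ solves \eqref{max} with the boundary value of $F$. For another free solution $F'$, Green's formula gives $k\langle J,F'\rangle=i\int_{\partial\Omega}(\nu\wedge\tilde H)\cdot\overline{E'}dS$. Thus
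\begin{equation}\label{volume}
\cB(F,F')=\int_DJ\cdot\overline{F'}\,dx,\qquad |\cB(F,F')|\leq C\|\omega^{1/2}F\|_{L^2}\|\omega^{1/2}F'\|_{L^2}.
\end{equation}
We use \eqref{volume} to define $\cB$ for all $F,F'\in L^2(D)^6$.

\subsection{A lower bound for concentrating fields}

\begin{proposition}\label{concentrate}
Let $Z\subset D$ be a compact set of measure zero, and let $\mu$ be definite on a neighborhood $W$ of $Z$. Put $\varsigma=1,-1,-i,i$ in the four respective cases of \eqref{definite}. Suppose that $F_n=(E_n,H_n)\in L^2(D)^6$ satisfy
\[
\int_D\omega|F_n|^2dx=1,\qquad\int_D\omega|E_n|^2dx\to0,\qquad\int_{D\setminus W'}\omega|F_n|^2dx\to0
\]
for every neighborhood $W'$ of $Z$. Then $\liminf\Re\big(\varsigma\cB(F_n,F_n)\big)>0$. The same holds with the roles of $(\epsilon,E)$ and $(\mu,H)$ exchanged.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Since $Z$ is a null set, $\omega^{1/2}F_n$ tends weakly to zero. Then so do $VF_n$ and the sources $J_n$, and $\cT J_n\to0$ in norm. Let $Q$ be either the projection onto the electric component, or the multiplication by a real smooth function equal to $0$ near $Z$ and to $1$ outside $W$. In both cases $Q$ commutes with $V$, the commutator $[\Pi,Q]$ is compact, and $QVF_n\to0$. Applying $Q$ to \eqref{LS} we get $(I+\Pi V)Q\tilde F_n\to0$, hence $Q\tilde F_n\to0$. The total fields $G_n:=F_n+\tilde F_n$ therefore satisfy $\omega^{1/2}QG_n\to0$.

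\textbf{Step 2.} Write $\|\Pi J_n\|^2=\lambda_n\|J_n\|^2$ with $\lambda_n\in[0,1]$, and let $u_n$ be the magnetic part of $G_n$. By \eqref{LS}, \eqref{volume} and Step 1,
\begin{align*}
\cB(F_n,F_n)&=\langle VG_n,G_n\rangle+\|\Pi J_n\|^2+o(1)\\
&=\int_W\big\{(\mu-I)u_n\cdot\overline{u_n}+\lambda_n|(\mu-I)u_n|^2\big\}dx+o(1).
\end{align*}
The real part of $\varsigma$ times the integrand is at least $c'\omega|u_n|^2$ with $c'>0$. This is immediate except in the second case of \eqref{definite}. In that case the real part of the integrand is largest for $\lambda_n=1$, when it equals
\[
-\Re\big((\mu^{-1}-I)\mu u_n\cdot\overline{\mu u_n}\big)\leq-c\,c_0^2\,\omega|u_n|^2 .
\]
Using Step 1 again, $\Re(\varsigma\cB(F_n,F_n))\geq c'\|\omega^{1/2}G_n\|^2-o(1)$. To conclude, note that
\[
1=\|\omega^{1/2}F_n\|\leq\|\omega^{1/2}G_n\|+C\|\cR VG_n\|\leq C\|\omega^{1/2}G_n\|.\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{second}}

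The first inequality in \eqref{twosided} is contained in \eqref{volume}. By the definition of $D$, the function $\omega$ has a positive integral over each set $\{x\cdot\rho>h_D(\rho)-\delta'\}$, $\delta'>0$. Hence $\frac1{2\tau}\log\int\omega e^{2\tau x\cdot\rho}dx\to h_D(\rho)$, and the normalized measures $\omega e^{2\tau x\cdot\rho}dx$ concentrate on $Z=D\cap\{x\cdot\rho=h_D(\rho)\}$. Proposition \ref{concentrate} then applies to $F_\tau/\|\omega^{1/2}F_\tau\|$ along any sequence $\tau\to\infty$. This gives the second inequality. \qed

\begin{remark}\label{zeros}
Fix a magnetic family depending continuously on $\tau$, a point $p\in\Omega$ and a small $r>0$. Let $\varphi_j\geq0$ be a nonzero smooth function supported in the ball $B(p-2^{-j}r\rho,2^{-j-2}r)$. Take
\[
\epsilon=1,\qquad\mu=1+\sum_{j\geq1}(-1)^jc_j\varphi_j,
\]
with $c_j>0$ so small that $\mu$ is smooth and $(1+\|\cR\|)\|V\|_\infty<1/2$. Then $I_\rho$ is real, since $\cR$ and $V$ are self-adjoint. For the $n$-th partial sum, Proposition \ref{concentrate} yields $\tau_n>\tau_{n-1}+1$ with $(-1)^nI_\rho(\tau_n,0)>0$. As $\cB$ depends continuously on $\mu\in L^\infty$, this inequality persists if the later $c_j$ are small enough. Choosing the $c_j$ inductively, we obtain a smooth isotropic medium for which $I_\rho(\cdot,t)$ has arbitrarily large zeros, whatever the value of $t$.
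\end{remark}

\section{Proof of Theorem \ref{main}: the indefinite case}

The upper bound for $\cI_\rho$ follows from \eqref{volume}. After a rigid motion, $p=0$ and $\rho=e_3$, so that $D$ does not meet the half-space
\[
U:=\{x_3>0\}.
\]
Suppose that \eqref{formula} fails. Then there are $C,\delta>0$ such that
\begin{equation}\label{hyp}
|\cB(F,F')|\leq Ce^{-\delta(\tau_1+\tau_2)}\qquad\text{for all }F\in\cC_\rho(\tau_1),\ F'\in\cC_\rho(\tau_2),\ \tau_1,\tau_2\geq0 .
\end{equation}
We assume \eqref{hyp} in the whole section and deduce that $\epsilon=\mu=1$ near $0$. This contradicts $0\in D$.

We need a fundamental solution adapted to the CGO solutions. Let $\cP:=\cM+k+k^{-1}\nabla\div$, where $\nabla\div$ acts on both components, and define its symbol by $\cP(ae^{\zeta\cdot x})=\cP(\zeta)ae^{\zeta\cdot x}$. We have $(\cM-k)\cP=\cP(\cM-k)=-\Delta-k^2$. For $\xi\in\R^2$ with $|\xi|>k$, put
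\[
\tau(\xi):=\sqrt{|\xi|^2-k^2},\qquad\zeta:=(i\xi,\tau(\xi)),\qquad dm(\xi):=\frac{d\xi}{8\pi^2\tau(\xi)} .
\]
In Weyl's plane wave expansion of $e^{ik|x|}/(4\pi|x|)$ for $x_3<0$, the frequencies $|\xi|<k$ contribute an entire solution of the Helmholtz equation. Subtracting it, we get a fundamental solution $\Phi$ of $-\Delta-k^2$ which equals $\int_{|\xi|>k}e^{\zeta\cdot x}dm(\xi)$ for $x_3<0$. The $6\times6$ matrix $\Gamma:=\cP(\Phi I_6)$ is then a two-sided fundamental solution of $\cM-k$, and
\begin{equation}\label{weyl}
\Gamma(x-y)=\int_{|\xi|>k}\cP(\zeta)e^{\zeta\cdot x}\,e^{-\zeta\cdot y}\,dm(\xi),\qquad x_3<y_3 .
\end{equation}
Each column of $\cP(\zeta)e^{\zeta\cdot x}$ is an element of $\cC_\rho(\tau(\xi))$ multiplied by a factor $O(|\xi|^2)$.

\subsection{Absence of a jump and estimate of the reflected solution}

\begin{lemma}\label{nojump}
In case \textup{(b)}, the coefficients $\epsilon$ and $\mu$ are Lipschitz in a full neighborhood of $0$.
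\end{lemma}

\begin{proof}
Fix $a\in\C^6$ and put $F_y:=\Gamma(\cdot-y)a$. The function $b(y):=\cB(F_y,F_y)$ is real analytic on $\R^3\setminus D$. For $y\in U$, \eqref{weyl} gives
\[
b(y)=\iint\cB\big(\cP(\zeta)ae^{\zeta\cdot x},\cP(\zeta')ae^{\zeta'\cdot x}\big)\,e^{-(\zeta+\overline{\zeta'})\cdot y}\,dm(\xi)\,dm(\xi').
\]
By \eqref{hyp}, the right-hand side is real analytic for $y_3>-\delta$. Choose a small neighborhood $N\subset B(0,\delta/2)$ of $0$ in which (b) holds and for which $N\setminus D$ is connected. Since $N\setminus D$ meets $U$, the identity holds on all of $N\setminus D$. So $b$ is bounded there.

Suppose that $\mu|_D(q)\neq1$ at some $q\in\partial D\cap N$. A scalar with positive real part which differs from $1$ is nonreal, or larger than $1$, or in $(0,1)$. By continuity, $\mu$ is definite near $q$, and $\omega$ is bounded below on $D$ near $q$. Take $a=(0,e_1)$. For $x$ near $y$, the magnetic part of $F_y(x)$ has size comparable to $|x-y|^{-3}$, and the electric part is $O(|x-y|^{-2})$. Let $y_n\to q$ with $y_n\notin D$. As $D$ contains a cone with vertex $q$, Fatou's lemma shows that $\|\omega^{1/2}F_{y_n}\|\to\infty$. The normalized fields thus satisfy the hypotheses of Proposition \ref{concentrate} with $Z=\{q\}$. Hence $|b(y_n)|\to\infty$, which is impossible.

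So $\mu|_D=1$ on $\partial D\cap N$, and likewise $\epsilon|_D=1$. Their extensions by $1$ are therefore Lipschitz near $0$.
\end{proof}

From now on we may assume (a).

\begin{lemma}\label{small}
There are $C,c_1>0$ such that $\|\tilde F\|_{L^2(\Omega\cap U)}\leq Ce^{-c_1\tau}$ for all $\tau\geq0$ and $F\in\cC_\rho(\tau)$.
\end{lemma}

\begin{proof}
Since $|F|\leq1$ on $D$, we have $\|J\|_{L^2}\leq C$. The operator $\cM$ is formally self-adjoint, so $\Gamma(-x)^*$ is also a fundamental solution. Thus
\[
W(x):=k\int_D\Gamma(y-x)^*J(y)\,dy,
\]
understood as a convolution of distributions, lies in $L^2_{\rm loc}(\R^3)$ and solves $(\cM-k)W=kJ$. On compact subsets of $\R^3\setminus D$ it is bounded uniformly in $F$. For $x\in U$, formulas \eqref{weyl}, \eqref{volume} and \eqref{hyp} give
\[
|W(x)|\leq C\int|\xi|^2e^{-\delta(\tau+\tau(\xi))}dm(\xi)\leq Ce^{-\delta\tau}.
\]
Let $\chi$ be a cutoff equal to $1$ near $\partial\Omega$, with compact support in the unbounded component of $\R^3\setminus D$. This component contains $U$. By Lemma \ref{spheres}(iii), $\|W\|_{L^2(\operatorname{supp}\chi)}\leq Ce^{-c_1\tau}$ for some $c_1\in(0,\delta)$. The field $\tilde F-(1-\chi)W$ belongs to the domain of $\cM$, and applying $\cM-k$ to it shows that
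\[
\tilde F=(1-\chi)W+k^{-1}\cR\big([\cM,\chi]W\big).
\]
Since $[\cM,\chi]$ is a bounded multiplication operator, the lemma follows.
\end{proof}

\subsection{Continuation of the mixed kernel}

Fix $r_0<c_1$ such that $\epsilon,\mu$ are scalar and Lipschitz on $B_0:=B(0,r_0)\subset\Omega$. A \emph{kernel} on an open subset of $B_0\times B_0$ is a locally square integrable $6\times6$ matrix function $K(x,y)$ with
\[
(\cM_x-k-kV(x))K=0,\qquad(\cM_y-k)K^*=0 .
\]
Kernels are continuous, and real analytic in $y$. They have the unique continuation property on products of connected sets. These facts are recalled in the Appendix.

For $y\in U$, let $\tilde\Gamma(\cdot,y)$ be the matrix of the reflected solutions of the columns of $\Gamma(\cdot-y)$. Let $\tilde\Gamma_\xi$ be the corresponding matrix for $\cP(\zeta)e^{\zeta\cdot x}$. By \eqref{weyl},
\[
\tilde\Gamma(x,y)=\int\tilde\Gamma_\xi(x)e^{-\zeta\cdot y}dm(\xi).
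\]
By Lemma \ref{small}, this integral converges in $L^2(\Omega\cap U)$ for $y_3>-c_1$. It thus defines a kernel on $(B_0\cap U)\times B_0$, diagonal included. Consequently
\begin{equation}\label{K}
K(x,y):=\Gamma(x-y)+\tilde\Gamma(x,y)
\end{equation}
is a kernel on the set of $(x,y)\in B_0\times B_0$ such that $x\neq y$ and at least one of $x,y$ lies in $U$.

\begin{proposition}\label{extend}
For every $\delta_1\in(0,1/24)$ there are $\ell\in(0,r_0)$ and a kernel $\hat K$ on a neighborhood of
\[
\{(x,y):\ |x|\leq\ell/4,\ |y|\leq\ell/4,\ |x-y|\geq\delta_1\ell\}
\]
such that $\hat K(x,y)=K(x,y)$ whenever $x\in U$ or $y\in U$.
\end{proposition}

\begin{proof}
Below, $X,Y\subset B_0$ are disjoint balls or spherical shells with centers in $\overline U$, so $X\cap U$ and $Y\cap U$ are connected. We say that $K$ \emph{extends} to $X\times Y$ if some kernel on $X\times Y$ equals $K$ on $(X\cap U)\times Y$ and on $X\times(Y\cap U)$. By unique continuation, it is enough to check equality on a nonempty open subset of one of these two sets. We use the exponents of triples defined in \eqref{exponent}.

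\textbf{Step 1.} Let $X_2=\{r_0/4<|x|<r_0\}$ and $X_1=\Sigma:=\{r_0/3<|x|<2r_0/3\}$, and let $X_0$ be a ball in $\Sigma\cap U$. By Lemma \ref{spheres}(iii), this triple has an exponent $\vartheta_1<1$. Let $Y_0,Y_1,Y_2$ be the balls with center $2re_3$ and radii $r$, $3r$, $r_0/8$. By Lemma \ref{spheres}(i), they have an exponent $\vartheta_2<1-\vartheta_1$ if $r$ is small. Fix such an $r<r_0/24$.

The kernel $K$ is square integrable on $X_2\times Y_0$ and on $X_0\times Y_2$. By Lemma \ref{cross}, it extends to $X_1\times Y_1\supset\Sigma\times B(0,r)$. Exchanging the two triples, we see that it also extends to $B(0,r)\times\Sigma$.

\textbf{Step 2.} Fix $w\in\R^3$ with $w_3=1$ and numbers $1/2<a<b$. Write $S(r_1,r_2):=\{r_1<|x-\ell w|<r_2\}$. We claim that, for all small $\ell$, the kernel $K$ extends to
\begin{equation}\label{products}
S(b\ell,3r_0/5)\times B(\ell w,a\ell)\qquad\text{and to}\qquad B(\ell w,a\ell)\times S(b\ell,3r_0/5).
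\end{equation}
Choose $a'$ with $1/2<a'<b/(2a)$, and take
\begin{align*}
X_0&=S(2r_0/5,3r_0/5),&X_1&=S(b\ell,3r_0/5),&X_2&=S(a'\ell,3r_0/5),\\
Y_0&=B(\ell w,\ell/2),&Y_1&=B(\ell w,a\ell),&Y_2&=B(\ell w,r/2).
\end{align*}
For small $\ell$ we have $X_0\Subset\Sigma$ and $Y_2\Subset B(0,r)$, so Step 1 provides a square integrable kernel on $X_0\times Y_2$. The ball $Y_0\Subset U$ is at positive distance from $X_2$, so $K$ itself is square integrable on $X_2\times Y_0$. The two kernels agree on $X_0\times Y_0$. By Lemma \ref{spheres}(i) and (ii), the triples have exponents arbitrarily close to
\[
1-\frac{\log(b/a')}{\log\big(2r_0/(5a'\ell)\big)}\qquad\text{and}\qquad\frac{\log(2a)}{\log(r/\ell)} .
\]
Since $b/a'>2a$, the sum of these numbers is less than $1$ for small $\ell$. Lemma \ref{cross} gives the first extension. The second is obtained by exchanging the triples.

\textbf{Step 3.} Consider the three centers $w=e_3$, $e_3+e_1$, $e_3+e_2$. Two distinct points with the same distances to all three are mirror images in the plane $x_3=1$. So for distinct $x,y\in\overline{B(0,1/4)}$, some center has $|x-w|\neq|y-w|$. Both distances exceed $1/2$, and we can choose $a<b$ strictly between them. By compactness, finitely many products \eqref{products} cover the set in the statement, with parameters $(w,a,b)$ independent of $\ell$. Fix $\ell$ so small that $K$ extends to each of them.

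It remains to see that the extensions to two such products $X\times Y$ and $X'\times Y'$ agree. Fix $x\in X\cap X'$. Each component of $Y\cap Y'$ is invariant under the rotations about a horizontal line through the two centers. This line has height $\ell$, so the component meets $U$. There both extensions equal $K(x,\cdot)$. By analyticity in $y$, they agree on the whole component.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $\kappa$ and $\kappa_0$ be the small absolute constants of Theorem \ref{liouville} below. Let $\delta_1$ be a small number, to be chosen in terms of them, and take $\ell$ and $\hat K$ from Proposition \ref{extend}. On $B(0,\ell/2)$ we introduce the coordinates
\begin{equation}\label{coordinates}
R:=|x-\ell e_3|,\qquad z=X_1+iX_2:=\frac1\kappa\,\frac{x_1+ix_2}{R+\ell-x_3},\qquad X_3:=\frac1{2\kappa}\log\frac R\ell .
\end{equation}
Thus $\kappa z$ is a stereographic coordinate on the spheres centered at $\ell e_3$, and $\nabla R\wedge\nabla z=i\nabla z$. The sets
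\[
\cZ:=\{|z|<1,\ |X_3|<\kappa/2\},\qquad\cZ_0:=\cZ\cap\{X_3<\kappa/8\}
\]
are neighborhoods of $0$. They lie in $B(0,\ell/8)$ because $\kappa$ is small. If $x_3\leq0$, then
\[
\frac R\ell\geq\frac R{\ell-x_3}=\frac{1+|\kappa z|^2}{1-|\kappa z|^2}\geq e^{2|\kappa z|^2}.
\]
Hence $X_3\geq\kappa|z|^2$ outside $U$, and so
\begin{equation}\label{cap}
\cZ\setminus U\subset\{|z|^2\leq1/2,\ X_3\geq0\}.
\end{equation}

\textbf{Step 1.} For $s\in\C$, the spherical wave
\[
F_s:=e^{ikR+sz}(\nabla z,\,i\nabla z)
\]
is a free solution in $B(0,\ell/2)$. For $x\in\cZ$, define
\begin{equation}\label{transfer}
G_s(x):=\int\hat K(x,y)\,\big[(\cM-k)(\chi F_s)\big](y)\,dy,
\end{equation}
where $\chi\in C_c^\infty(B(0,\ell/4))$ equals $1$ near $\overline{B(x,\delta_1\ell)}$. The integrand is supported in $\operatorname{supp}\nabla\chi$. By the equation for $\hat K$ in $y$, the value does not depend on $\chi$. We may therefore keep $\chi$ fixed while $x$ varies locally. It follows that $G_s$ solves $(\cM-k)G_s=kVG_s$ in $\cZ$ and is entire in $s$.

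If $x\in U$, we can insert \eqref{K} in \eqref{transfer}. The term $\Gamma$ gives $F_s(x)$. The term $\tilde\Gamma$ gives zero, since it solves the equation in $y$ on all of $B_0$. Thus $G_s=F_s$ on $\cZ\cap U$.

\textbf{Step 2.} Take for $\chi$ the translate to $x$ of a fixed cutoff supported in $B(0,3\delta_1\ell)$. On $B(0,\ell/4)$ we have $|\nabla z|\leq C_1/(\kappa\ell)$ with an absolute constant $C_1$. Since $\hat K$ is bounded on the compact set of Proposition \ref{extend},
\[
|e^{-sz(x)}G_s(x)|\leq Ce^{3C_1\delta_1|s|/\kappa},\qquad x\in\cZ .
\]
We choose $\delta_1$ so that $3C_1\delta_1/\kappa\leq\kappa_0$. By \eqref{ineq}, the divergences and curls of $u_s:=G_s-F_s$ are bounded by $C(|u_s|+|e^{sz}|)$. All the hypotheses of Theorem \ref{liouville} hold. We conclude that $G_s=e^{sz}(\mathbf e,\mathbf h)$ on $\cZ_0$, with $\mathbf e,\mathbf h\in H^1_{\rm loc}$ independent of $s$.

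\textbf{Step 3.} Insert this expression in the Maxwell system. The terms linear in $s$ give $\nabla z\wedge\mathbf e=\nabla z\wedge\mathbf h=0$. So $\mathbf e=a_1\nabla z$ and $\mathbf h=a_2\nabla z$ with scalar functions $a_1,a_2$. The equation $\curl\mathbf e=ik\mu\mathbf h$ becomes
\[
(\partial_{\bar z}a_1)\,\nabla\bar z\wedge\nabla z+i(\partial_Ra_1)\nabla z=ik\mu a_2\nabla z .
\]
The vector $\nabla\bar z\wedge\nabla z$ is a nonzero multiple of $\nabla R$, hence independent of $\nabla z$. Therefore $\partial_{\bar z}a_1=0$, and in the same way $\partial_{\bar z}a_2=0$. By \eqref{cap} and Step 1, $a_1=e^{ikR}$ and $a_2=ie^{ikR}$ for $|z|^2>1/2$. By holomorphy in $z$, these equalities hold in all of $\cZ_0$.

So $G_s=F_s$ on $\cZ_0$. Comparing the equations for $G_s$ and $F_s$ gives $VF_s=0$, that is, $\epsilon=\mu=1$ on $\cZ_0$. This is the required contradiction. \qed

\section{A Carleman estimate for holomorphic families}

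This section is independent of the inverse problem. We keep the notation \eqref{coordinates}--\eqref{cap}. For a vector field, or a pair of vector fields, $\cD u$ denotes the collection of their Euclidean divergences and curls. Our aim is the following Liouville-type theorem.

\begin{theorem}\label{liouville}
There are absolute constants $\kappa,\kappa_0>0$ with the following property. Let $s\mapsto u_s\in L^2(\cZ)^6$ be entire, with $u_s=0$ on $\cZ\cap U$. Suppose that, for some $M$ and all $s\in\C$,
\[
\|e^{-sz}u_s\|_{L^2(\cZ)}\leq Me^{\kappa_0|s|},\qquad|\cD u_s|\leq M\big(|u_s|+|e^{sz}|\big)\quad\text{in }\cZ .
\]
Then $e^{-sz}u_s$ is independent of $s$ on $\cZ_0$.
\end{theorem}

Since $M$ is arbitrary, we may rescale to $\ell=1$. We write $\tau:=|s|$ and $s=e^\sigma$ with $\sigma\in\C/2\pi i\mathbb Z$. The area measure is denoted by $d\sigma$, and $\partial_\sigma,\partial_{\bar\sigma}$ are the complex derivatives. For parameters $f_0,n\geq1$, set
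\begin{equation}\label{weight}
2\kappa_0:=\kappa\Big(\frac\kappa8\Big)^4,\qquad
f:=f_0+\kappa\tau\Big(X_3-\frac\kappa8\Big)_+^4+\frac{2\kappa_0\tau^2}{\tau+n},\qquad\psi:=(2-|z|^2)f,
\end{equation}
and
\[
\|u\|_\psi^2:=\iint|e^{-sz-\psi}u|^2\,dx\,d\sigma .
\]
The last term of $f$ only ensures convergence and disappears as $n\to\infty$. The middle term absorbs exponential growth for $X_3\geq\kappa/4$ and vanishes on $\cZ_0$. Its convexity in $X_3$ has the wrong sign for a Carleman estimate at fixed $s$. We compensate for this by using $\partial_{\bar\sigma}$.

\subsection{The Laplace operator}

\begin{lemma}\label{carleman2}
If $\kappa$ is a small enough absolute constant, then for $T\geq f_0/\kappa$ and $u\in C_c^\infty(\cZ\times\{T<\tau<4T\})$,
\[
T\|f^{1/2}u\|_\psi\leq C\big(\|\Delta_xu\|_\psi+T\|\partial_{\bar\sigma}u\|_\psi\big),
\]
with $C$ independent of $T$, $f_0$ and $n$.
\end{lemma}

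\begin{proof}
In this proof $\nabla$ and $\div$ refer to the coordinates $X$, and $\nabla':=(\partial_1,\partial_2)$. Norms and integrals are taken with respect to $dX\,d\sigma$. Until the last sentence, constants are also independent of $\kappa$. With $\gamma:=(1+\kappa^2|z|^2)^{-2}$ and $A:=\operatorname{diag}(1,1,\gamma)$, we have
\begin{equation}\label{laplace}
4\kappa^2R^2\gamma\,\Delta_x=\cL+2\kappa\gamma\,\partial_3,\qquad\cL:=\div(A\nabla\,\cdot\,).
\end{equation}
Here $A\geq\frac12I$, and the first and second derivatives of $A$ are $O(\kappa)$. For $T<\tau<4T$, \eqref{weight} gives $1\leq f\leq C\kappa T$ and
\begin{equation}\label{bounds}
\begin{aligned}
|\nabla'\psi_\sigma|+|\psi_{\sigma\bar\sigma}|&\leq Cf,\\
|\nabla\psi|+|\nabla\nabla'\psi|+|\nabla\psi_\sigma|&\leq C(\kappa Tf)^{1/2},\\
|\nabla^2\psi|+|\nabla^3\psi|+|\nabla^2\psi_\sigma|&\leq C\kappa T .
\end{aligned}
\end{equation}
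Write $s(1,i,0)=\alpha+i\beta$. The real vectors $\alpha,\beta$ are orthogonal, have length $\tau$, and have no third component. Put $v:=e^{-sz-\psi}u$ and
\[
P:=e^{-\psi}\big(\cL+2(\alpha+i\beta)\cdot\nabla\big)e^\psi,\qquad Q:=\partial_{\bar\sigma}+\psi_{\bar\sigma},\qquad
\mathcal E:=\int\big(T|\nabla v|^2+T^2f|v|^2\big).
\]
Then $Pv=e^{-sz-\psi}\cL u$ and $Qv=e^{-sz-\psi}\partial_{\bar\sigma}u$. For $0<\lambda<1$, the inequality $\|(P-\lambda TQ)^*v\|^2\geq0$ gives
\begin{equation}\label{three}
\|(P-\lambda TQ)v\|^2\geq\langle[P^*,P]v,v\rangle-2\lambda T\Re\langle[Q^*,P]v,v\rangle+\lambda^2T^2\langle[Q^*,Q]v,v\rangle .
\end{equation}
We estimate the three terms in turn.

\textbf{Step 1.} The symmetric and antisymmetric parts of $P$ are
\[
S=\cL+2i\beta\cdot\nabla+q,\qquad N=2b\cdot\nabla+\div b+2i\beta\cdot\nabla\psi,
\]
where $q:=A\nabla\psi\cdot\nabla\psi+2\alpha\cdot\nabla\psi$ and $b:=A\nabla\psi+\alpha$. We have $[P^*,P]=2[S,N]$. Integration by parts gives
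\[
\langle[S,N]v,v\rangle=\int\big(-4\nabla^2\psi(\beta,\beta)-2b\cdot\nabla q\big)|v|^2+\mathrm{Err}.
\]
The error comes from $[\cL,N]$ and from $[2i\beta\cdot\nabla,\,2b\cdot\nabla+\div b]$. It satisfies
\[
|\mathrm{Err}|\leq C\int\big(|\nabla b|+|b||\nabla A|\big)|\nabla v|^2+C\int\big(|\nabla^2b|+|\nabla(\beta\cdot\nabla\psi)|+|(\beta\cdot\nabla)b|\big)|v||\nabla v| .
\]
By \eqref{bounds}, the first bracket is $O(\kappa T)$ and the second is $O(T(\kappa Tf)^{1/2})$. So $|\mathrm{Err}|\leq C\kappa^{1/2}\mathcal E$. The same bounds give
\[
|b\cdot\nabla q-2\nabla^2\psi(\alpha,\alpha)|\leq CT|\nabla\psi|\big(|\nabla\nabla'\psi|+|\nabla\psi|\big)\leq C\kappa T^2f .
\]
Since $\nabla^2\psi(\alpha,\alpha)+\nabla^2\psi(\beta,\beta)=\tau^2(\partial_1^2+\partial_2^2)\psi=-4\tau^2f$, we obtain
\begin{equation}\label{first}
\langle[P^*,P]v,v\rangle\geq32\int T^2f|v|^2-C\kappa^{1/2}\mathcal E .
\end{equation}

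\textbf{Step 2.} We have $Q^*=-e^{-\psi}\partial_\sigma e^\psi+2\psi_\sigma$ and $\partial_\sigma(\alpha+i\beta)=\alpha+i\beta$. With $P_0:=e^{-\psi}\cL e^\psi$, it follows that
\[
[Q^*,P]=P_0-P-2[P,\psi_\sigma].
\]
The term $P_0$ supplies the missing control of the gradient:
\[
-\Re\langle P_0v,v\rangle=\int A\nabla v\cdot\nabla\bar v-\int(A\nabla\psi\cdot\nabla\psi)|v|^2\geq\frac12\|\nabla v\|^2-C\int Tf|v|^2 .
\]
Moreover,
\[
[P,\psi_\sigma]=2A\nabla\psi_\sigma\cdot(\nabla+\nabla\psi)+(\cL\psi_\sigma)+2(\alpha+i\beta)\cdot\nabla\psi_\sigma,
\]
so that $|[P,\psi_\sigma]v|\leq C(Tf)^{1/2}|\nabla v|+CTf|v|$ by \eqref{bounds}. Hence
\begin{equation}\label{secondterm}
-\Re\langle[Q^*,P]v,v\rangle\geq\frac14\|\nabla v\|^2-\|Pv\|\|v\|-C\int Tf|v|^2 .
\end{equation}

\textbf{Step 3.} Finally, $[Q^*,Q]=-2\psi_{\sigma\bar\sigma}\geq-Cf$. Inserting this, \eqref{first} and \eqref{secondterm} in \eqref{three}, we find
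\[
3\|Pv\|^2+2T^2\|Qv\|^2\geq(32-C\lambda)\int T^2f|v|^2+\frac\lambda2T\|\nabla v\|^2-C\kappa^{1/2}\mathcal E .
\]
We fix a small $\lambda$ and then take $\kappa$ small. This gives $\mathcal E\leq C(\|Pv\|^2+T^2\|Qv\|^2)$. The first order term in \eqref{laplace} satisfies $\|2\kappa\gamma e^{-sz-\psi}\partial_3u\|^2\leq C\kappa^2\mathcal E$, so it can be absorbed as well. Once $\kappa$ is fixed, the measures $dx$ and $dX$ are comparable on $\cZ$, and the lemma follows.
\end{proof}

\subsection{The div--curl system}

From now on $\kappa$ is fixed and derivatives are again Euclidean. Let
\[
\cZ_1:=\{|z|^2\leq1/2,\ 0\leq X_3\leq\kappa/3\},
\]
a compact subset of $\cZ$.

\begin{lemma}\label{carleman1}
There are an absolute constant $C$ and a number $T_0=T_0(f_0)\geq1$ such that, for $T\geq T_0$,
\[
\|f^{1/2}u\|_\psi\leq C\big(\|\cD u\|_\psi+\|\partial_{\bar\sigma}u\|_\psi\big)
\]
for every vector field $u$ with compact support in $\cZ_1\times\{T<\tau<4T\}$ and $u,\cD u,\partial_{\bar\sigma}u\in L^2$.
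\end{lemma}

\begin{proof}
The logarithms of the weights $|e^{-sz-\psi}|$ and $f^{1/2}|e^{-sz-\psi}|$ have $x$-gradients $O(T)$. So both weights change by bounded factors over distances $1/T$. Let $u_h$ be the mollification of $u$ in $x$ at the scale $h=1/(LT)$, where $L\geq1$. For large $T$ it is compactly supported in $\cZ\times\{T<\tau<4T\}$.

From $\Delta=\nabla\div-\curl\curl$ we get $\|\Delta u_h\|_\psi\leq Ch^{-1}\|\cD u\|_\psi$. Lemma \ref{carleman2}, which applies to the components of $u_h$ by density, gives
\[
\|f^{1/2}u_h\|_\psi\leq C\big(L\|\cD u\|_\psi+\|\partial_{\bar\sigma}u\|_\psi\big).
\]
Next, apply the identity $\|\nabla v\|_{L^2}=\|\cD v\|_{L^2}$ to the compactly supported field $v=f^{1/2}|e^{-sz-\psi}|u$. Since $f\leq CT$, we obtain
\[
\|f^{1/2}(u-u_h)\|_\psi\leq Ch\|f^{1/2}\nabla u\|_\psi\leq Ch\big(\|f^{1/2}\cD u\|_\psi+T\|f^{1/2}u\|_\psi\big)\leq C\|\cD u\|_\psi+\frac CL\|f^{1/2}u\|_\psi .
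\]
We add the two estimates and take for $L$ a large absolute constant.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{liouville}.}
Let $\chi(X_3)$ be a cutoff equal to $1$ for $X_3\leq\kappa/4$ and to $0$ for $X_3\geq\kappa/3$. By \eqref{cap}, $\chi u_s$ is supported in $\cZ_1$. Put
\[
d\mathfrak m:=|e^{-sz-\psi}|^2\tau^{-1}dx\,d\sigma\qquad\text{on }\cZ\times\{\tau>1\}.
\]
Since $\psi\geq2\kappa_0\tau^2/(\tau+n)$, the growth hypothesis shows that $\int|u|^2d\mathfrak m<\infty$ for each $n$.

Choose a real $\varphi\in C_c^\infty(1,4)$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\tau)^2=1$. Apply Lemma \ref{carleman1} to both halves of $\varphi(2^{-j}\tau)\chi u$, with $T=2^j\geq T_0$. As $u$ is holomorphic in $s$, the operator $\partial_{\bar\sigma}$ falls only on $\varphi$ and produces a bounded factor. We square, multiply by $2^{-j}$ and sum over $j$. This gives
\[
f_0\int_{\tau>4T_0}|\chi u|^2d\mathfrak m\leq C\int\big((1+M^2)|\chi u|^2+M^2|e^{sz}|^2+|\nabla\chi|^2|u|^2\big)d\mathfrak m
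\]
with an absolute constant $C$. Fix $f_0\geq1+C(1+M^2)$. Then the part $\tau>4T_0$ of the first term on the right can be absorbed.

The remaining terms are bounded independently of $n$. This is clear for the part $\tau\leq4T_0$ of the first term. For the second, it follows from $\int_{\tau>1}\tau^{-1}d\sigma<\infty$. For the third, it follows from the growth hypothesis, because $\psi\geq2\kappa_0\tau$ on the support of $\nabla\chi$.

Now let $n\to\infty$. On $\cZ_0$ the limit of $\psi$ is at most $2f_0$. By Fatou's lemma,
\[
\int_{\tau>4T_0}\|e^{-sz}u_s\|_{L^2(\cZ_0)}^2\,\tau^{-1}d\sigma<\infty .
\]
Expand $e^{-sz}u_s=\sum_{j\geq0}w_js^j$. By Parseval's identity, $\sum_j\|w_j\|^2_{L^2(\cZ_0)}\int_{4T_0}^\infty\tau^{2j-2}d\tau<\infty$. Hence $w_j=0$ on $\cZ_0$ for all $j\geq1$. \qed

\section{Appendix}

\noindent\textbf{Three-sphere inequalities.}
Where $\epsilon$ and $\mu$ are scalar and Lipschitz, a solution $u=(E,H)$ of the Maxwell system has $\div E=-\epsilon^{-1}\nabla\epsilon\cdot E$ and $\div H=-\mu^{-1}\nabla\mu\cdot H$. Hence
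\begin{equation}\label{ineq}
|\cD u|\leq M|u|
\end{equation}
for some $M$. Free solutions and their complex conjugates also satisfy \eqref{ineq}. By interior $L^p$ estimates for the div--curl system, an $L^2$ field satisfying \eqref{ineq} lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$, with bounds in terms of its $L^2$ norm. A kernel solves the Helmholtz equation in $y$. It is thus locally a real analytic function of $y$ with values in such fields, and in particular it is continuous.

We say that a triple of nonempty open sets $X_0\subset X_1\subset X_2$ has \emph{exponent} $\vartheta\in(0,1)$ if, for each $M$, there is $C$ such that
\begin{equation}\label{exponent}
\|u\|_{L^2(X_1)}\leq C\|u\|_{L^2(X_0)}^{1-\vartheta}\|u\|_{L^2(X_2)}^{\vartheta}
\end{equation}
for all $u\in L^2(X_2)^6$ satisfying \eqref{ineq}. Estimates of this kind are classical. We include a proof because we need exponents close to those of Hadamard's theorem.

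\begin{lemma}\label{spheres}
Let $0<r_1<r_2<r_3<r_4$ and $\vartheta\in(0,1)$.
\begin{itemize}
\item[(i)] Concentric balls of radii $r_1,r_2,r_3$ have exponent $\vartheta$ if $\vartheta>\log(r_2/r_1)/\log(r_3/r_1)$.
\item[(ii)] Concentric shells with outer radius $r_4$ and inner radii $r_3,r_2,r_1$ have exponent $\vartheta$ if $\vartheta>\log(r_3/r_2)/\log(r_3/r_1)$.
\item[(iii)] If $X_2$ is connected and $X_0\subset X_1\Subset X_2$, the triple has some exponent $\vartheta<1$. In particular, solutions of \eqref{ineq} have the unique continuation property.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathbf p=(\mathbf p_1,\mathbf p_2,\mathbf p_3)$ be the Pauli matrices, and let $v$ be an $H^1$ vector field with compact support in $\R^3\setminus\{0\}$. Then $(\mathbf p\cdot\nabla)(\mathbf p\cdot v)=\div v+i\mathbf p\cdot\curl v$. In the Hilbert--Schmidt norm, the squared lengths of $\mathbf p\cdot v$ and of this matrix are $2|v|^2$ and $2|\cD v|^2$. With $t=\log|x|$, we have
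\[
(\mathbf p\cdot x)(\mathbf p\cdot\nabla)=\partial_t+\mathcal A,\qquad\mathcal A:=i\mathbf p\cdot(x\wedge\nabla),
\]
and $\mathcal A$ is symmetric on $L^2(\mathbb S^2)$. For a real smooth function $h(t)$ and compactly supported $w$, integration by parts on $\R\times\mathbb S^2$ gives
\[
\|(\partial_t+\mathcal A-h')w\|^2=\|\partial_tw\|^2+\|(\mathcal A-h')w\|^2+\int h''|w|^2 .
\]
Take $w=e^h\,\mathbf p\cdot v$ and then replace $h$ by $h+t/2$. We obtain
\[
\int h''|x|^{-2}e^{2h}|v|^2dx\leq\int e^{2h}|\cD v|^2dx .
\]

For (i), let $h=\lambda\phi$ with $\phi(t)=-t+ct^2$, where $c>0$ is small. Choose $r_1'<r_1$ and $r_3'<r_3$ close to $r_1$ and $r_3$. Apply the estimate to both halves of $\chi u$, where $\chi=1$ for $r_1\leq|x|\leq r_3'$ and $\chi$ is supported in $r_1'<|x|<r_3$. For large $\lambda$, the term $M|\chi u|$ is absorbed. Since $\phi$ is decreasing on the relevant interval,
\[
\|u\|_{L^2(X_1)}\leq C\big(e^{\lambda d_1}\|u\|_{L^2(X_0)}+e^{-\lambda d_2}\|u\|_{L^2(X_2)}\big),
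\]
where $d_1=\phi(\log r_1')-\phi(\log r_2)$ and $d_2=\phi(\log r_2)-\phi(\log r_3')$. After enlarging $C$, this holds for all $\lambda\geq0$. Optimizing in $\lambda$ gives the exponent $d_1/(d_1+d_2)$. It tends to the stated value as $c\to0$, $r_1'\to r_1$ and $r_3'\to r_3$.

For (ii), argue in the same way with $\phi(t)=t+ct^2$, cutting off in thin shells just outside the spheres of radii $r_1$ and $r_3$. Part (iii) follows by iterating (i) along finitely many chains of balls.
\end{proof}

\noindent\textbf{Continuation from a cross.}
The next lemma is an instance of the common basis method, compare \cite{Ze} and \cite[Section 3]{OA1}.

\begin{lemma}\label{cross}
Let $(X_0,X_1,X_2)$ and $(Y_0,Y_1,Y_2)$ be triples of connected open subsets of $B_0$, with exponents $\vartheta_1$ and $\vartheta_2$ such that $\vartheta_1+\vartheta_2<1$. Suppose that two square integrable kernels, one on $X_2\times Y_0$ and one on $X_0\times Y_2$, have the same restriction $K$ to $X_0\times Y_0$. Then $K$ is the restriction of a kernel on $X_1\times Y_1$.
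\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of solutions of the Maxwell system in $L^2(X_2)^6$. The quadratic form $\|u\|_{L^2(X_0)}^2$ defines a positive contraction on $\mathcal H$, which is injective by unique continuation. Let $\mathcal H_i$, $i\geq0$, be its spectral subspace for the interval $(e^{-2i-2},e^{-2i}]$. These subspaces span $\mathcal H$ and are mutually orthogonal in both $L^2(X_2)$ and $L^2(X_0)$. For $u\in\mathcal H_i$ we have
\[
e^{-i-1}\|u\|_{L^2(X_2)}\leq\|u\|_{L^2(X_0)}\leq e^{-i}\|u\|_{L^2(X_2)},
\]
and hence $\|u\|_{L^2(X_1)}\leq Ce^{\vartheta_1i}\|u\|_{L^2(X_0)}$ by \eqref{exponent}. Let $\pi_i$ be the orthogonal projection of $L^2(X_0)^6$ onto $\mathcal H_i|_{X_0}$. Define $\mathcal H'_j$ and $\pi'_j$ in the same way, starting from the complex conjugates of the free solutions on $Y_2$.

We regard $K$ as an element of the Hilbert tensor product $L^2(X_0)^6\otimes L^2(Y_0)^6$. It is the restriction of an element of $\mathcal H\otimes L^2(Y_0)^6$. So $K=\sum_i(\pi_i\otimes I)K$ and $\|(\pi_i\otimes I)K\|\leq Ce^{-i}$. The same holds in the second variable. Therefore
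\[
K=\sum_{i,j}K_{ij},\qquad K_{ij}:=(\pi_i\otimes\pi_j')K,\qquad\|K_{ij}\|_{L^2(X_0\times Y_0)}\leq Ce^{-\max(i,j)} .
\]
Each $K_{ij}$ is the restriction of a kernel in $\mathcal H_i\otimes\mathcal H_j'$, whose norm in $L^2(X_1\times Y_1)$ is at most $Ce^{\vartheta_1i+\vartheta_2j-\max(i,j)}$. These bounds are summable, and the sum of the series is the required kernel.
\end{proof}

\end{document}
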